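\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathfrak X}
\newcommand{\T}{\mathcal T}
\newcommand{\FT}{\mathcal{FT}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bt}{\mathrm{bot}}

\begin{document}

\title{Holonomy $R$-matrices and invariants of tangles with flat
connections: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kashaev and Reshetikhin that
holonomy $R$-matrices define a gauge invariant functor on tangles with flat
connections. It uses one trace identity and a coloring of the regions of a
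diagram. We also determine the normalization needed for invariance under
framed isotopy.
\end{abstract}

\section{Introduction}

Solutions of the Yang--Baxter equation have been a source of link invariants
since the work of Jones \cite{J} and Turaev \cite{T}, and they lead to
functors on tangles \cite{RT}. Besides the $R$-matrix, such a functor needs
an operator $d$ for the cups and caps. Reshetikhin \cite{R} showed how to
extract $d$ from the $R$-matrix; see also \cite{K}. Kashaev and Reshetikhin
extended this to $R$-matrices depending on two elements of a factorizable
group $G$. Their main result \cite[Theorems 2 and 3]{KR} says that if these
matrices are nondegenerate and cross-nondegenerate, then they define a gauge
invariant functor on tangles with a flat $G$-connection in the complement.

The proof in \cite{KR} refers to chains of diagram moves in \cite{R} for the
properties of $d$, and to \cite{RT} for the relations between elementary
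tangles. It then computes the gauge action through dressing transformations.
The later treatments \cite{BGPR,M} start from a pivotal category and require
the braiding to be compatible with duality, so they do not contain the
construction of $d$.

Here the theorem is derived from its original hypotheses by three
observations.
\begin{itemize}
\item If the elements of $G$ are placed in the regions of a diagram, a gauge
transformation is just multiplication of all colors by constants. No dressing
formulas are needed.
\item Cross-nondegeneracy means that the slices of one crossing span all
operators. Thus the Yang--Baxter equation gives a trace identity for an
arbitrary operator (Lemma~\ref{trace}). The properties of $d$ and the second
Reidemeister move follow from it in a few lines.
\item A single relation, (\ref{sweep}) below, contains both gauge invariance
and the third Reidemeister move in all orientations.
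\end{itemize}
No result of \cite{KR} or \cite{R} is used.

Several ingredients are borrowed. Without colors, the trace identity is well
known in the theory of the quantum trace \cite{O,I}. Region colorings go back
to Dehn's presentation of the knot group; see \cite{NOO} for their relation
to biquandles and \cite{M} for a different use of region labels in holonomy
invariants. The state sum with rotation numbers is standard \cite{J,B}.
Realizing a gauge transformation by an extra strand is an idea of \cite{KR}.
The square root in Section~\ref{framing} imitates the ribbon extension of
\cite{RT}. We know no earlier proof that $d$ is invertible when only $R$, and
not also $R^{-1}$, is assumed cross-nondegenerate. This is usually an extra
hypothesis, called strict skew invertibility in \cite{OP} and included in
rigidity in \cite{K}.

One point in the statement needs care. The values prescribed in \cite{KR}
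always give an invariant of regular isotopy, but in general not of framed
isotopy. We give a counterexample and a correction.

Section 2 describes colored diagrams. In Section 3 we construct the functor,
and in Section 4 we prove gauge invariance. Up to that point every element of
$G$ is factorizable. Section 5 treats Lie groups, where everything is defined
only generically. Explicit formulas are collected in the Appendix.

\section{Flat connections and colored diagrams}

\subsection{The category of colored diagrams}

Diagrams are oriented, lie in a horizontal strip, are vertical at their ends,
and are read upwards. The crossings cut a diagram into \emph{edges}. A
crossing is \emph{upright} if both branches point upwards. It is then called
\emph{positive} if the overpass ends at the upper left. The opposite
convention gives the mirror image of everything below.

Let $G$ be a group with subgroups $G_\pm$ such that every $x\in G$ is
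uniquely $x_+x_-^{-1}$ with $x_\pm\in G_\pm$. The group law of
$G_+\times G_-$ becomes the operation $x\star y=x_+yx_-^{-1}$ on $G$. For a
pair $(x,y)$ put
\[
x_L=x_-yx_-^{-1},\qquad x_R=(x_L)_+^{-1}\,x\,(x_L)_+ .
\]
Then
\begin{equation}\label{star}
x\star y=x\,x_L=x_L\star x_R .
\end{equation}
A \emph{$G$-coloring} assigns elements $x_e\in G$ to the edges so that an
upright positive crossing with lower colors $(x,y)$ has upper colors
$(x_L,x_R)$. At a negative crossing, upper and lower are exchanged. The upper
and lower colors of a positive crossing agree exactly when
\[
y=x':=x_-^{-1}x_+ .
\]
We call $(x,x')$ a \emph{curl crossing}.

Let $\X$ be a collection of nonzero finite-dimensional complex vector spaces.
The monoidal category $\T(G,\X)$ has as objects the sequences of triples
$(\ep_i,x_i,X_i)$, where $\ep_i=+$ for a strand going up and $\ep_i=-$ for one
going down. Its morphisms are $G$-colored diagrams with a space from $\X$ on
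each component. They are taken up to planar isotopy and the second and third
Reidemeister moves, with the colors unchanged outside the disc of a move.

These moves already cancel two curls of opposite signs on opposite sides of a
strand (the Whitney trick). To cancel them on the same side one needs another
move, which exchanges a positive curl on the left for a positive curl on the
right. Imposing it gives the category $\FT(G,\X)$. By the framed Reidemeister
theorem \cite[Chapter I]{T2}, two diagrams represent isotopic framed tangles
exactly when they are related by all these moves.

\subsection{Colorings of regions}

Suppose that the regions of a diagram are colored by elements of $G$. For an
edge $e$, let $p$ and $q$ be the colors on its left and right with respect to
its orientation.

\begin{defin}
A \emph{region coloring} is such a coloring $\ga$ for which $p^{-1}q$ takes
the same value on the two edges of each overpass.
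\end{defin}

Equivalently, $qp^{-1}$ takes the same value on the two edges of each
underpass. At an upright crossing both conditions read
\begin{equation}\label{dehn}
\begin{array}{ccc}&N&\\ W&\times&E\\ &S&\end{array}
\qquad\quad
N=\begin{cases}WS^{-1}E&\text{(positive crossing)},\\
ES^{-1}W&\text{(negative crossing)}.\end{cases}
\end{equation}
Any three of these colors determine the fourth, and the rule is preserved by
$\ga\mapsto g\ga h$. Braids act on the colorings of parallel upward strands,
since both sides of $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ send
the region colors $(a,b,c,d)$ to $(a,ac^{-1}d,ab^{-1}d,d)$.

\begin{lemma}\label{regions}
The formulas $q=p\,m_e$ and $q=p\star x_e$ identify the following three sets:
region colorings with leftmost color $1$; representations in $G$ of the
fundamental group of the complement, given by the images $m_e$ of the
Wirtinger generators; and $G$-colorings $(x_e)$. Conjugating the
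representation by $g$ replaces $\ga$ by $g\ga g^{-1}$.
\end{lemma}

\begin{proof}
The Wirtinger relations say that $m_e$ is constant along overpasses and that
the product of the $m_e^{\pm1}$ around each crossing is $1$. The strip is
simply connected, so the second condition says that $q=p\,m_e$ can be solved
starting from the leftmost region. The first is then the definition of a
region coloring. The claim about conjugation follows.

In the same way (\ref{star}) allows us to solve $q=p\star x_e$. At a positive
crossing with lower colors $(x,y)$ and upper left color $a$ we have
\[
S=W_+xW_-^{-1},\qquad E=W_+(x\star y)W_-^{-1},\qquad N=W_+aW_-^{-1}.
\]
So (\ref{dehn}) is equivalent to $a=x^{-1}(x\star y)=x_L$, and then the upper
right color is $x_R$ by (\ref{star}). Negative crossings are read downwards.
\end{proof}

A Reidemeister move does not change the meridians $m_e$ outside its disc.
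Hence the morphisms of $\FT(G,\X)$ are framed tangles with flat connections,
in the sense of \cite{KR}.

A region coloring with any leftmost color also defines a $G$-coloring, by
$x_e=p_+^{-1}qp_-$. These edge colors do not change when $\ga$ is multiplied
by an element of $G_+$ on the left or by an element of $G_-$ on the right.

\section{Holonomy $R$-matrices and invariants of tangles}

\subsection{The Yang--Baxter equation}

Lower indices indicate tensor factors, $t_i$ is transposition in the $i$-th
factor, and $P$ is the flip. A \emph{system of holonomy $R$-matrices} consists
of operators $R^{X,Y}(x,y)\in\End(X\ot Y)$, for $X,Y\in\X$ and $x,y\in G$,
such that on every $X\ot Y\ot Z$
\begin{multline}\label{ybe}
R_{12}\bigl(x_R(x,x_L(y,z)),x_R(y,z)\bigr)\,
R_{13}\bigl(x,x_L(y,z)\bigr)\,R_{23}(y,z)\\
=R_{23}\bigl(x_L(x,y),x_L(x_R(x,y),z)\bigr)\,
R_{13}\bigl(x_R(x,y),z\bigr)\,R_{12}(x,y).
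\end{multline}
We assume that it is \emph{nondegenerate} and \emph{cross-nondegenerate}, that
is, $R$ and $R^{t_2}$ are invertible. Since $R^{t_1}$ is the full transpose of
$R^{t_2}$, we may put
\[
\widetilde R=((R^{t_1})^{-1})^{t_1}=((R^{t_2})^{-1})^{t_2}.
\]
If the spaces vary with the colors as fibers of vector bundles, one works in
local trivializations and nothing below changes.

Assign $c(x,y)=PR^{X,Y}(x,y)$ to the upright positive crossing with lower
colors $(x,y)$, and $c(x,y)^{-1}$ to the negative crossing that undoes it.
Then (\ref{ybe}) is the braid relation. So the operator of a colored braid
does not depend on the word representing it.

\subsection{The operator $d$}

Write $R^{X,X}(x,x')=\sum\alpha_k\ot\beta_k$. The map
\[
\End X\to\End X,\qquad
f\mapsto\tr_1\bigl(f_1\,c(x,x')\bigr)=\sum\alpha_kf\beta_k
\]
is $R^{t_2}$ under the identification $\End X=X\ot X^*$, so it is bijective.
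Define $d(x)=d_X(x)$ by
\begin{equation}\label{d}
\tr_1\bigl(d_1(x)\,c(x,x')\bigr)=\sum\alpha_k\,d(x)\,\beta_k=1 .
\end{equation}
This is the operator $\tr_1(P\widetilde R(x,x'))$ of \cite{KR}. Indeed, if
$\widetilde R=\sum\mu_j\ot\nu_j$, then
$\sum\alpha_k\mu_j\ot\nu_j\beta_k=1\ot1$, so
$\tr_1(P\widetilde R)=\sum\mu_j\nu_j$ solves (\ref{d}).

\begin{lemma}\label{trace}
Let $b\colon X\ot Y\to Y\ot X$ be the operator of an upright crossing of
either sign, at which the color of the strand $X$ changes from $x$ to $u$.
Then for all $f\in\End X$
\begin{equation}\label{key}
\tr_1\bigl(d_1(x)\,b^{-1}f_2\,b\bigr)=\tr\bigl(d(u)f\bigr)\,1_Y .
\end{equation}
\end{lemma}

\begin{proof}
Add on the right a third strand with space $X$ and color $u'$, and put
$k=c(u,u')$. The braid $b_{12}^{-1}k_{23}b_{12}$ has the same colors at the top
and at the bottom. Rewrite it using
$\sigma_1^{\mp1}\sigma_2\sigma_1^{\pm1}=\sigma_2^{\pm1}\sigma_1\sigma_2^{\mp1}$.
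The new middle crossing is conjugate to the whole braid, so it also preserves
its colors. It is therefore the curl crossing $(x,x')$, and
\[
b_{12}^{-1}\,k_{23}\,b_{12}=a_{23}^{-1}\,c(x,x')_{12}\,a_{23}
\]
for a crossing $a\colon Y\ot X\to X\ot Y$.

Multiply by $d_1(x)$ and apply $\tr_1$. By (\ref{d}) the right side becomes
the identity. Write $k=\sum f_j\ot g_j$, where $(g_j)$ is a basis of $\End X$,
and let $\Phi(f)$ denote the left side of (\ref{key}). We obtain
\[
\sum\Phi(f_j)\ot g_j=1_Y\ot1_X=\sum\tr\bigl(d(u)f_j\bigr)\,1_Y\ot g_j ,
\]
where the second equality is (\ref{d}) for $u$. So (\ref{key}) holds for each
$f_j$. The $f_j$ span $\End X$, because
$f\mapsto\tr_1(f_1k)=\sum\tr(ff_j)g_j$ is injective.
\end{proof}

Put $B=Pb=\sum\alpha\ot\beta$ and $B^{-1}=\sum\bar\alpha\ot\bar\beta$. The
left side of (\ref{key}) equals
$\sum\tr(\alpha\,d(x)\,\bar\alpha f)\,\bar\beta\beta$. Thus (\ref{key}) is
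equivalent to
\begin{equation}\label{B}
B^{t_2}\,d_1(x)\,(B^{-1})^{t_2}=d_1(u).
\end{equation}

\begin{lemma}\label{inv}
The operators $d(x)$ are invertible, and $R=R^{X,Y}(x,y)$ satisfies
\begin{equation}\label{comm}
R\,d_1(x)\,d_2(y)=d_1(x_R)\,d_2(x_L)\,R .
\end{equation}
\end{lemma}

\begin{proof}
For $b=c$ and $b=c^{-1}$, the identity (\ref{B}) reads
\begin{equation}\label{two}
R^{t_2}d_1(x)(R^{-1})^{t_2}=d_1(x_R),\qquad
(R^{-1})^{t_1}d_2(x_L)R^{t_1}=d_2(y).
\end{equation}
Move $R^{t_2}$ and $R^{t_1}$ to the other side and transpose back:
\begin{equation}\label{back}
d_1(x)R^{-1}=\widetilde R\,d_1(x_R),\qquad
R^{-1}d_2(x_L)=d_2(y)\widetilde R .
\end{equation}
Hence
$d_1(x)d_2(y)R^{-1}=d_2(y)\widetilde R\,d_1(x_R)=R^{-1}d_1(x_R)d_2(x_L)$,
which is (\ref{comm}).

Now take $Y=X$ and $y=x'$, so that $x_R=x'$. Let $I$ and $I'$ be the images of
$d(x)$ and $d(x')$. The first identity in (\ref{back}) gives
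$\dim I\le\dim I'$. The first identity in (\ref{two}) gives
\[
I'\ot X^*\subset R^{t_2}(I\ot X^*).
\]
So $\dim I=\dim I'$ and this inclusion is an equality. Taking the $\beta_k$ in
(\ref{d}) linearly independent, we get $\alpha_kI\subset I'$ for all $k$. Then
the image of $1=\sum\alpha_kd(x)\beta_k$ lies in $I'$. Therefore $I'=X$, and
so $I=X$.
\end{proof}

\subsection{The functor $F$}

Put $X^+=X$ and $X^-=X^*$, and let $(e_i)$, $(e^i)$ be dual bases.

\begin{thm}\label{functor}
There is a unique monoidal functor $F\colon\T(G,\X)\to\mathrm{Vect}$ which
sends $(\ep,x,X)$ to $X^\ep$, sends upright crossings to $c(x,y)^{\pm1}$, and
takes the following values on caps and cups of color $x$:
\begin{align*}
X^*\ot X\to\C&\colon\ l\ot\xi\mapsto l(d(x)\xi), &
\C\to X\ot X^*&\colon\ 1\mapsto\textstyle\sum d(x)^{-1}e_i\ot e^i,\\
X\ot X^*\to\C&\colon\ \xi\ot l\mapsto l(\xi), &
\C\to X^*\ot X&\colon\ 1\mapsto\textstyle\sum e^i\ot e_i .
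\end{align*}
\end{thm}

\begin{proof}
After a planar isotopy, any diagram $D$ is a composite of tensor products of
these elementary diagrams and identities. This proves uniqueness and gives a
candidate for $F(D)$. We check that it respects the moves.

\smallskip
\emph{Planar isotopy.} Let $r(e)$ count the points of an edge $e$ where the
tangent points horizontally to the left, with sign $+$ if it is turning
counterclockwise and $-$ otherwise. These points are exactly the caps carrying
$d$ and the cups carrying $d^{-1}$. So $F(D)$ is the contraction, along the
strands, of the tensors $R^{\pm1}$ at the crossings, with $d(x_e)^{r(e)}$
inserted on each edge.

During an isotopy between two diagrams with upright crossings, each crossing
$s$ makes a whole number $n_s$ of turns. For an edge from $s$ to $s'$, the
number $r(e)$ changes by $n_{s'}-n_s$, where $n=0$ at the ends of the tangle.
Thus the tensor at $s$ acquires $(d\ot d)^{n_s}$ on its incoming side and
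$(d\ot d)^{-n_s}$ on its outgoing side. These factors cancel by (\ref{comm}).

\smallskip
\emph{The second move.} For parallel strands this is $b^{-1}b=1$. For
antiparallel strands the bigon is oriented. If it is counterclockwise, draw it
as the left side of (\ref{key}). There $Y$ is vertical, while $X$ leaves $f$,
crosses $Y$, makes one counterclockwise turn, crosses back and returns to $f$.
The right side of (\ref{key}) is the same picture with the loop pulled off
$Y$. Since $f$ is arbitrary, we may cut the loop open at $f$, and this gives
the move.

A one-sided inverse of a square matrix is two-sided. So (\ref{B}) and
Lemma~\ref{inv} give $(B^{-1})^{t_2}d_1(u)^{-1}B^{t_2}=d_1(x)^{-1}$, that is,
\[
\tr_2\bigl(d_2(u)^{-1}\,b\,f_1\,b^{-1}\bigr)=\tr\bigl(d(x)^{-1}f\bigr)\,1_Y .
\]
This is the move with a clockwise bigon.

\smallskip
\emph{The third move.} Let $D$ have a region coloring $\ga$. Write $gDh$ for
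the same diagram colored by $g\ga h$. Choose $g\in G$ and $Z\in\X$, and draw
an extra upward strand $Z$ passing under $D$ from the lower left to the upper
right. Use the colors $\ga$ on its left and $g\ga$ on its right. This is a
region coloring, because $qp^{-1}=g$ along $Z$. If $Z$ passes over $D$, use
$\ga$ and $\ga g$ instead.

Let $U_g^\tp$ and $U_g^\bt$ be the values of $F$ on the part of the picture
where $Z$ passes under all the top ends, or all the bottom ends, of $D$.
Define $O_g^\tp$ and $O_g^\bt$ in the same way with $Z$ passing over. We claim
that
\begin{equation}\label{sweep}
\begin{aligned}
U_g^\tp\,\bigl(1_Z\ot F(gD)\bigr)&=\bigl(F(D)\ot1_Z\bigr)\,U_g^\bt,\\
O_g^\tp\,\bigl(1_Z\ot F(Dg)\bigr)&=\bigl(F(D)\ot1_Z\bigr)\,O_g^\bt .
\end{aligned}
\end{equation}
These relations are preserved by composition and by adding vertical strands on
either side. So it suffices to check them on elementary diagrams. For a cup or
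a cap they are the second move. For an upright crossing they are the braid
relation
$\sigma_2^\ep\sigma_1^\ep\sigma_2^\delta=\sigma_1^\delta\sigma_2^\ep\sigma_1^\ep$
with $\ep,\delta=\pm1$.

Finally, rotate the disc of any third move so that its uppermost strand runs
from the lower left to the upper right. Along this strand $p^{-1}q$ is a
constant $g$. The move is then the second relation in (\ref{sweep}), with $D$
the crossing of the other two strands, however they are oriented.
\end{proof}

\subsection{Framing}\label{framing}

By (\ref{d}), a positive curl on the left has value $1$. A positive curl on
the right has value
\[
w(x)=\tr_2\bigl(d_2(x')^{-1}c(x,x')\bigr),
\]
which is invertible by the Whitney trick. Taking this curl as $D$ in
(\ref{sweep}) shows that $w$ slides through every crossing:
\begin{equation}\label{slide}
c(x,y)\,w_1(x)=w_2(x_R)\,c(x,y),\qquad
c(x,y)\,w_2(y)=w_1(x_L)\,c(x,y).
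\end{equation}

It can happen that $w\ne1$. For $X=\C$ and a constant $R=\lambda$ we get
$d=\lambda^{-1}$ and $w=\lambda^2$. The two orientations of a round circle
then have values $\lambda^{-1}$ and $\lambda$, although they are isotopic as
framed knots.

Fix a square root of every nonzero complex number. Define $v(x)=\sqrt{w(x)}$
on each generalized eigenspace of $w(x)$ by the Taylor series of the
corresponding branch.

\begin{thm}\label{framed}
The functor $F$ descends to $\FT(G,\X)$ if and only if $w=1$. In all cases,
replacing $d$ by $dv$ in Theorem~\ref{functor} gives a monoidal functor
$\widehat F\colon\FT(G,\X)\to\mathrm{Vect}$, which satisfies (\ref{sweep}).
\end{thm}

\begin{proof}
The first claim follows from the values of the two curls. By Hermite
interpolation, the square roots of any two invertible operators are given by
one and the same polynomial in them. Hence $v$ also satisfies (\ref{slide}).
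Sliding $v$ through $b^{-1}$ shows that (\ref{key}) holds with $dv$ in place
of $d$, and therefore so do (\ref{B}) and (\ref{comm}). Apart from
invertibility, the proof of Theorem~\ref{functor} used nothing else about $d$.
The two curls now have the values
\begin{gather*}
\tr_1(d_1v_1c)=\tr_1(d_1c\,v_2)=v,\\
\tr_2(v_2^{-1}d_2^{-1}c)=\tr_2(d_2^{-1}c\,v_2^{-1})
=\tr_2(d_2^{-1}v_1^{-1}c)=v^{-1}w=v .\qedhere
\end{gather*}
\end{proof}

\section{Gauge invariance}

Let $D^g=gDg^{-1}$. By Lemma~\ref{regions}, this is the gauge transform of $D$
by $g$.

\begin{thm}\label{gauge}
For $g_\pm\in G_\pm$ and any $Z\in\X$,
\begin{align*}
\bigl(F(D^{g_+})\ot1_Z\bigr)\,O^\bt&=O^\tp\,\bigl(1_Z\ot F(D)\bigr),\\
U^\tp\,\bigl(1_Z\ot F(D^{g_-})\bigr)&=\bigl(F(D)\ot1_Z\bigr)\,U^\bt .
\end{align*}
Here $O=O_{g_+}$ is formed for $Dg_+^{-1}$, and $U=U_{g_-}$ is formed for $D$.
These operators are invertible, and depend only on $g_\pm$, $Z$ and the
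corresponding boundary of $D$. The same holds for $\widehat F$.
\end{thm}

\begin{proof}
Left multiplication by $G_+$ and right multiplication by $G_-$ do not change
edge colors. So $F(D^{g_+})=F(Dg_+^{-1})$ and $F(D^{g_-})=F(g_-D)$, and the two
relations are cases of (\ref{sweep}). The operators are products of crossings,
which are invertible by the second move.
\end{proof}

These are the two relations of \cite[Theorem 3]{KR}, with the flips kept
inside $U$ and $O$. Their factors are listed in the Appendix. Since
$g=g_+g_-^{-1}$, they determine $F(D^g)$ from $F(D)$ for every $g\in G$.

\begin{cor}
For a link, the scalars $F(D)$ and $\widehat F(D)$ depend on the flat
connection only through its gauge class.
\end{cor}

\begin{proof}
There are no ends, so $U$ and $O$ are identities.
\end{proof}

\section{Factorizable Lie groups}

Now let $G$ be a Lie group for which $(x_+,x_-)\mapsto x_+x_-^{-1}$ is a
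diffeomorphism of $G_+\times G_-$ onto an open dense subset $G'$. Since $G'$
is a group under $\star$, edge colorings by $G'$ correspond to region
colorings with values in $G'$. \emph{Generic} will mean lying in a suitable
open dense set. Each statement involves finitely many spaces, so we may take
$\X$ finite.

We assume that the $R$-matrices are continuous, nondegenerate and
cross-nondegenerate on an open dense set $\Omega$ of crossings with colors in
$G'$, and that (\ref{ybe}) holds for generic triples. We also assume that
$(x,x')\in\Omega$ for generic $x$; otherwise $d(x)$ is not defined.

\begin{lemma}\label{generic}
The operators $d(x)$ and $w(x)$ are invertible for generic $x$. The identities
(\ref{ybe}), (\ref{key}), (\ref{comm}) and (\ref{slide}) hold wherever their
terms are defined.
\end{lemma}

\begin{proof}
By continuity it suffices to prove each identity generically. The proof of
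Lemma~\ref{trace} involves $b$, the curl crossings of colors $x$ and $u$, and
the crossing $a$. Let $\ga_0,\dots,\ga_3$ be the region colors at the bottom of
the braid. Then $b$ is determined by $(\ga_0,\ga_1,\ga_2)$ and $a$ by
$(\ga_1,\ga_2,\ga_3)$. We have $\ga_3=\ga_2N^{-1}\ga_2$, where $N$ is the color
above $b$, so the two triples are related by a diffeomorphism of $G^3$. Hence
all the auxiliary crossings lie in $\Omega$ for generic $b$.

Thus (\ref{key}) holds wherever it is defined, in particular at generic curl
crossings, and the proof of Lemma~\ref{inv} applies. The proof of
(\ref{slide}) involves only curl crossings and the crossings of $Z$ with the
two edge colors of a curl. These lie in $\Omega$ for generic $p,q,g$. In the
Whitney trick all regions have colors $pm^k$, where $m$ is the meridian. So
only curl crossings and their inverses occur, and they lie in $\Omega$ for
generic $p,m$.
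\end{proof}

Fix an open dense set of colors, called \emph{regular}, on which $d$ and $w$
are defined and invertible. A diagram is \emph{admissible} if its edge colors
are regular and its crossings lie in $\Omega$.

\begin{thm}\label{lie}
\emph{(a)} Theorems~\ref{functor} and~\ref{framed} hold for admissible
diagrams modulo moves between admissible diagrams. The relations
(\ref{sweep}), and with them Theorem~\ref{gauge}, hold whenever $D$, its
translate, and the crossings of $Z$ with all edges of $D$ are admissible.

\emph{(b)} Suppose that $G$ is a connected complex algebraic group, that the
factorization and the $R$-matrices are rational, and that $\Omega$ and the set
of regular colors are Zariski open. Then (\ref{sweep}) holds whenever both
sides are admissible, and gauge equivalent admissible colorings of a link
diagram have the same value.

\emph{(c)} Suppose in addition that $\Omega$ contains every crossing with four
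regular colors. Then admissible diagrams related by moves have the same value
even if the intermediate diagrams are not admissible.

Parts \emph{(b)} and \emph{(c)} apply to both $F$ and $\widehat F$.
\end{thm}

\begin{proof}
(a) By Lemma~\ref{generic}, the earlier proofs apply as long as they use no new
crossings or colors. For planar isotopy, the second move and the exchange of
curls they use none. The proof of (\ref{sweep}) uses only those listed in the
statement. In a third move, $Z$ meets each of the four edges of $D$ on one side
of the move or the other, so all of these are already present.

(b) Fix an admissible $D$ and let $Z$ pass under it. Each of the finitely many
conditions required in (a) is Zariski open in $g$, and each is satisfied by
some $g$:
\begin{itemize}
\item $gD$ is admissible for $g=1$;
\item the color of $Z$ in a region $p$ is $p_+^{-1}gp_+$, which can be made
regular;
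\item the crossing of $Z$ with an edge of color $x$ is $(x,x')$ for
$g=qp^{-1}$.
\end{itemize}
If $Z$ passes over, use $p_-^{-1}gp_-$ and $g=p^{-1}q$ instead. Since $G$ is
irreducible, a generic $g$ satisfies all the conditions.

Both sides of (\ref{sweep}) are rational in $g$, so they agree wherever they
are admissible. This is also true for $\widehat F$. Indeed, by (\ref{slide})
the spectrum of $w$ on each edge does not depend on $g$, so $v$ is a fixed
polynomial in $w$. For a link we get $F(gDh)=F(gD)=F(D)$ for a dense set of
pairs $(g,h)$, and hence whenever $gDh$ is admissible.

(c) Let $D=D_0,\dots,D_n=D'$ be a sequence of moves, with region colorings
taking values in $G$. Consider an edge of some $D_j$. Its meridian $m=p^{-1}q$
is conjugate to the color of any edge of $D$ on the same component, because
$m_e=p_-x_ep_-^{-1}$ in $D$. So we can choose $h$ with $h^{-1}mh$ regular. For
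$g=(ph)^{-1}$, our edge has the regular color $h^{-1}mh$ in $gD_jh$.

By irreducibility, all the $gD_jh$ are admissible for generic $(g,h)$, and (a)
gives $F(gDh)=F(gD'h)$. Applying (\ref{sweep}) twice, with the same invertible
boundary operators for $D$ and $D'$, we get $F(D)=F(D')$.
\end{proof}

\section{Conclusion}

The algebraic content of the theorem is the identity (\ref{key}) together with
the dimension count in Lemma~\ref{inv}. The factorization of $G$ serves only to
express the arguments of an $R$-matrix through the adjacent regions. For the
trivial group, Lemma~\ref{inv} and (\ref{two}) show that every invertible, skew
invertible finite-dimensional solution of the Yang--Baxter equation is strict
skew invertible in the sense of \cite{OP}.

\section{Appendix}

We list the factors of $U_g$ and $O_g$. Write
\[
R[W,S,E]=R\bigl(W_+^{-1}SW_-,\ S_+^{-1}ES_-\bigr)
\]
for the $R$-matrix of a positive crossing with regions $W,S,E$. Consider an end
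of $D$ with space $Y$, direction $\ep$, and colors $p,q$ on its left and right
with respect to its orientation. It contributes the following map
$Z\ot Y^\ep\to Y^\ep\ot Z$:
\[
\begin{array}{c|c|c}
&\ep=+&\ep=-\\ \hline
U_g\rule{0pt}{14pt}&P\,R^{Z,Y}[p,gp,gq]&
P\,\bigl(R^{Z,Y}[p,gp,gq]^{-1}\bigr)^{t_2}\\[4pt]
O_g&R^{Y,Z}[p,q,qg]^{-1}\,P&R^{Y,Z}[p,q,qg]^{t_1}\,P
\end{array}
\]
The maps are composed in the order of the ends, beginning with the leftmost.
The first column is the definition of $F$. For the second, turn the crossing
counterclockwise by a right angle to make it upright. This creates only a cup
and a cap directed to the right, and these transpose the factor $Y$ without
inserting $d$.

\end{document}
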